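\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fl}{Fl}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\EE}{\mathbf{E}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rank 2 bundles on twisted ind-Grassmannians]{A short proof of the triviality of rank 2 vector bundles on twisted ind-Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
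\maketitle

\section{Introduction}

By a theorem of Barth, Van de Ven and Tyurin \cite{BV}, \cite{T}, \cite{Sa1}, every vector bundle of finite rank on $\mathbf P^\infty$ splits into line bundles. Sato \cite{Sa2}, and later Donin and Penkov \cite{DP}, studied the corresponding question for an \emph{ind-Grassmannian}, that is, for the direct limit $\XX=\varinjlim X_m$ of a chain of embeddings
\begin{equation}\label{chain}
X_1\stackrel{\phi_1}{\longrightarrow}X_2\stackrel{\phi_2}{\longrightarrow}X_3\stackrel{\phi_3}{\longrightarrow}\dots,
\qquad X_m=G(k_m;V^{n_m}).
\end{equation}
One calls $\XX$ \emph{linear} if all but finitely many $\phi_m$ have degree 1, and \emph{twisted} otherwise. Penkov and Tikhomirov \cite[Conjecture 1.1]{PT1} proposed a description of the finite rank bundles in both cases. They deduced the linear case from the work just mentioned. The twisted case reads as follows.

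\begin{conjecture}\label{conj}
Every vector bundle of finite rank on a twisted ind-Grassmannian is trivial.
\end{conjecture}

The main theorem of \cite{PT1}, Theorem 5.4 there, is that Conjecture \ref{conj} holds in rank 2. Its proof depends on a non-existence theorem for certain bundles on $G(2;4)$, obtained from a relative monad on a blow-up of $G(2;4)$ and from Riemann--Roch computations on that fourfold. A case analysis involving semistability and divisors of jumping lines then finishes the argument. Bundles of arbitrary rank are treated, by considerably longer arguments, in \cite{PT2} and \cite{PT3}.

In this note we give a short proof of the rank 2 theorem for all twisted ind-Grassmannians (Theorem \ref{main}). The new step is a direct proof that $c_2$ vanishes. Let $\EE=\varprojlim E_m$ have rank 2, and let $P$ be a fixed plane in one of the Grassmannians. For large $m$ the bundle $E_m$ is trivial on some line, and this gives
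\[
c_2(\EE|_P)=a\,c_2(Q|_P)+b\,c_2(S^\vee|_P)\qquad\text{with integers }a,b\ge0,
\]
where $S$ and $Q$ are the tautological bundles of $X_m$. Now a globally generated bundle on a plane has $c_2=0$ or $c_2\ge c_1-1$. Since the first Chern classes of $Q|_P$ and $S^\vee|_P$ tend to infinity with $m$, the left-hand side must be zero. This replaces both the theorem on $G(2;4)$ and the case analysis.

The auxiliary statements that we use are known or standard, and we prove all of them. The bound on $c_2$ is a Cayley--Bacharach argument, found for rank 2 in \cite[Lemma 2.4]{E}. Triviality on one line is obtained as in \cite[Corollary 5.1]{PT1}, from the Grauert--M\"ulich argument and from the device, used in \cite{DP}, of moving a curve by the linear group.

The proof occupies Sections \ref{aux} and \ref{rank2}. Section \ref{linear} is independent of it and is included so that the linear case of \cite{PT1} is covered too. At the end we show that Conjecture \ref{conj} is false in every rank $r\ge3$ (Example \ref{example}). The restriction on the rank is therefore necessary, and the arbitrary rank statements of \cite{PT2} and \cite{PT3} cannot hold without a further hypothesis.

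\section{Notation and Conventions}

We work over $\CC$, and vector bundles have finite rank. A bundle $\EE=\varprojlim E_m$ on $\XX$ is a sequence of bundles $E_m$ on $X_m$ with fixed isomorphisms $E_m\simeq\phi_m^*E_{m+1}$. We assume that no $\phi_m$ is an isomorphism and, omitting $X_1$ if necessary, that $\dim X_m\ge2$ for all $m$. By $\PP(V)$ we mean the space of one-dimensional subspaces of $V$.

Let $X=G(k;V)$ be the Grassmannian of $k$-dimensional subspaces $U\subset V$, where $0<k<n=\dim V$. Let $S\subset V\otimes\OO_X$ be the tautological subbundle and $Q$ the quotient. Both $S^\vee$ and $Q$ are globally generated, and both have as determinant the ample generator $\OO_X(1)$ of $\Pic X$. An embedding $\phi:X\to X'$ of Grassmannians has \emph{degree} $d$ if $\phi^*\OO_{X'}(1)\simeq\OO_X(d)$.

The \emph{projective subspaces} of $X$, i.e.\ the projective spaces embedded with degree 1, are the sets $\{U\mid A\subset U\subset B\}$ with $\dim A=k-1$ or $\dim B=k+1$. Such a set is a \emph{line}, an \emph{$\alpha$-plane} or a \emph{$\beta$-plane} when $(\dim A,\dim B)$ is respectively $(k-1,k+1)$, $(k-1,k+2)$ or $(k-2,k+1)$. The family of all lines is
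\[
Y=\Fl(k-1,k+1;V)\stackrel{\pi_1}{\longleftarrow}Z=\Fl(k-1,k,k+1;V)\stackrel{\pi_2}{\longrightarrow}X,
\]
and $Z=\PP(S^\vee)\times_X\PP(Q)$.

The Schubert classes $c_2(Q)$, $c_2(S^\vee)$ form the basis of $H^4(X,\mathbb Z)$ dual to the classes of an $\alpha$-plane $P_\alpha$ and a $\beta$-plane $P_\beta$ \cite[14.7]{F}. Regarding Chern classes on a plane as integers, we thus have for every bundle $F$ on $X$
\begin{equation}\label{c2}
c_2(F)=c_2(F|_{P_\alpha})\,c_2(Q)+c_2(F|_{P_\beta})\,c_2(S^\vee).
\end{equation}
If $X$ is a projective space, a missing type of plane contributes no term.

\section{The linear case}\label{linear}

A \emph{standard extension} is an embedding $G(k;V)\to G(k';V')$, $U\mapsto U\oplus W$, where $V\oplus W\subset V'$. The following statement is \cite[Proposition 3.1]{PT1}. We prove it by looking at the tangent directions of lines, a point of view taken from \cite{M}.

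\begin{proposition}\label{embedding}
Let $\phi:X=G(k;V)\to X'=G(k';V')$ be an embedding of degree 1. Then either $\phi(X)$ lies in a projective subspace of $X'$, or $\phi$ is a standard extension, possibly after identifying $X'$ with the dual Grassmannian $G(\dim V'-k';V'^\vee)$.
\end{proposition}

\begin{proof}
We may suppose that $X$ is not a projective space. Let $S'$, $Q'$ be the pull-backs to $X$ of the tautological bundles of $X'$. The tangent directions of the lines through $x\in X$ form the Segre variety $\PP(S_x^\vee)\times\PP(Q_x)\subset\PP(T_xX)$. As $\phi$ takes lines to lines, its differential induces an $X$-morphism
\[
(u,v):\ \PP(S^\vee)\times_X\PP(Q)\to\PP(S'^\vee)\times_X\PP(Q')
\]
which on each fiber pulls $\OO(1,1)$ back to $\OO(1,1)$. So the bidegrees of $u$ and $v$ on a fiber are nonnegative with sum $(1,1)$. They do not depend on the fiber. Dualizing $X'$ exchanges $u$ and $v$, so we may assume that $u$ has bidegree $(0,0)$ or $(1,0)$. The image of $u$ is then $\PP(M)$ for a subbundle $M\subset S'^\vee$ which is a twist of $\OO_X$, respectively of $S^\vee$.

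On a line $l\subset X$ we have $S'^\vee|_l\simeq\OO_l(1)\oplus\OO_l^{\,k'-1}$, and $u$ sends the tangent directions of $l$ to the summand $\OO_l(1)$. Hence the largest degree of a summand of $M|_l$ is 1, and $M\simeq\OO_X(1)$, respectively $M\simeq S^\vee$. In both cases $S'^\vee/M$ is globally generated with trivial determinant, hence trivial. Its dual is therefore $W\otimes\OO_X\subset S'$ for a fixed subspace $W\subset V'$.

In the first case $\dim W=k'-1$ and $\phi(X)\subset\PP(V'/W)$. In the second case $S\simeq S'/(W\otimes\OO_X)$ is a subbundle of $(V'/W)\otimes\OO_X$. Since $H^0(S^\vee)=V^\vee$, this inclusion comes from a linear map $V\to V'/W$. That map is injective on every $k$-dimensional subspace, hence injective, and so $\phi$ is a standard extension.
\end{proof}

Denote by $\mathbf G(k;\infty)$ the direct limit of the Grassmannians $G(k;\CC^n)$ under the natural inclusions, and by $\mathbf S$ its tautological bundle.

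\begin{theorem}
Let $\EE$ be a vector bundle on a linear ind-Grassmannian $\XX$. If $\XX\simeq\mathbf G(k;\infty)$ for some $k$, then $\EE$ is a direct sum of Schur functors of $\mathbf S$ twisted by line bundles. Otherwise $\EE$ is a direct sum of line bundles.
\end{theorem}

\begin{proof}
As in \cite{PT1}, we reduce to two earlier results. The assertion for $\mathbf G(k;\infty)$ is Sato's theorem \cite{Sa2}. By \cite[Theorem 4.2]{DP}, every bundle splits into line bundles on a chain of standard extensions with $k_m\to\infty$ and $n_m-k_m\to\infty$.

If infinitely many $\phi_m$ have their image in a projective subspace, these subspaces exhaust $\XX$, and $\XX\simeq\mathbf G(1;\infty)$. If not, then by Proposition \ref{embedding} we can omit finitely many $X_m$ and dualize the others successively, where needed, so that all $\phi_m$ become standard extensions. The sequences $k_m$ and $n_m-k_m$ are then nondecreasing. Either both tend to infinity, or one of them stabilizes at some $k$ and $\XX\simeq\mathbf G(k;\infty)$.
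\end{proof}

\section{Auxiliary results}\label{aux}

We begin with two lemmas on the second Chern class of a bundle on the plane.

\begin{lemma}\label{plane}
Let $F$ be a vector bundle on $\PP^2$ which is trivial on a line $l$. Then $c_2(F)\ge0$, and $F$ is trivial if $c_2(F)=0$.
\end{lemma}

\begin{proof}
Negative twists of $F|_l$ have no sections, so $H^0(F(-1))=H^0(F(-2))=\dots=0$. The same holds for $F^\vee$, whence $h^2(F(-1))=h^0(F^\vee(-2))=0$. As $c_1(F)=0$, Riemann--Roch gives
\[
c_2(F)=-\chi(F(-1))=h^1(F(-1))\ge0.
\]
If this number is zero, a trivialization of $F|_l$ lifts to a map $\OO^{\,\rk F}\to F$. Its determinant is a nonzero constant, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{gap}
Let $F$ be a globally generated vector bundle on $\PP^2$ with $c_1(F)=d$. Then $c_2(F)=0$ or $c_2(F)\ge d-1$.
\end{lemma}

\begin{proof}
Put $r=\rk F$. Since $F$ is globally generated, $r-1$ general sections are linearly independent outside a finite set. The quotient of $F$ by these sections is invertible outside that set and has projective dimension at most 1, so it is torsion-free. We obtain an exact sequence
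\[
0\to\OO^{\,r-1}\to F\to I_\Gamma(d)\to0,
\]
where $\Gamma$ is a finite subscheme of length $c_2(F)$. Suppose that $1\le c_2(F)\le d-2$. A scheme of length $c$ imposes independent conditions on forms of any degree $\ge c-1$. Hence, by Serre duality,
\[
\Ext^1(I_\Gamma(d),\OO)\simeq H^1(I_\Gamma(d-3))^\vee=0.
\]
The sequence splits and $I_\Gamma$ is locally free, which is absurd as $\Gamma\neq\emptyset$.
\end{proof}

Lemma \ref{plane} leads to a triviality criterion on any Grassmannian $X=G(k;V)$.

\begin{proposition}\label{criterion}
A vector bundle $F$ on $X$ with $c_2(F)=0$ which is trivial on one line is trivial.
\end{proposition}

\begin{proof}
Call a line \emph{good} if $F$ is trivial on it. By Lemma \ref{plane}, if a plane of $X$ contains a good line, then all its lines are good. The same follows for every projective subspace, since any two of its lines meet a third one. In terms of flags, a good line $(A\subset B)\in Y$ stays good if we change only $A$ or only $B$. Such changes connect any two flags: we can replace the vectors of a basis of $A$ one at a time, each time first choosing $B$ to contain both the old and the new $A$. So all lines are good.

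It is well known that $F$ is then trivial. We recall the induction on $k$, cf.\ \cite[Proposition 3.1]{DFG}. The case of a projective space is \cite[Ch.~I, Theorem 3.2.1]{OSS}. For $k>1$ consider the projections
\[
X\stackrel{p}{\longleftarrow}\Fl(k-1,k;V)\stackrel{q}{\longrightarrow}G(k-1;V).
\]
The fibers of $q$ map isomorphically onto projective subspaces of $X$. So $p^*F$ is trivial on them, and $p^*F\simeq q^*F'$ for a bundle $F'$. This bundle is trivial on each subspace $q(p^{-1}(U))=G(k-1;U)$, hence on every line of $G(k-1;V)$. By induction $F'$ is trivial, and so is $F=p_*p^*F$.
\end{proof}

The next statement is the only one in which the rank matters. Its proof is the classical Grauert--M\"ulich argument, cf.\ \cite[Ch.~II, \S2.1]{OSS} and \cite[Theorem 4.2]{PT1}.

\begin{proposition}\label{GM}
A rank 2 vector bundle $F$ on $X$ with $c_1(F)=0$ and $H^0(F(-1))=0$ is trivial on some line.
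\end{proposition}

\begin{proof}
Otherwise there are an integer $s\ge1$ and a dense open set $Y^0\subset Y$ such that $F|_l\simeq\OO_l(s)\oplus\OO_l(-s)$ for all $l\in Y^0$. Over $Z^0=\pi_1^{-1}(Y^0)$ the summands $\OO_l(s)$ form a line subbundle $L\subset\pi_2^*F$, by base change. It defines an $X$-morphism $\sigma:Z^0\to\PP(F)$, whose differential along the fibers of $\pi_2$ is a map
\[
T_{Z/X}|_{Z^0}\to\mathcal{H}om(L,\pi_2^*F/L).
\]
Restrict this map to a line $l\simeq\pi_1^{-1}(A\subset B)$. The target becomes $\OO_l(-2s)$. The source has fiber $\Hom(A,U/A)\oplus\Hom(B/U,V/B)$ at $U\in l$, so it becomes $\OO_l(-1)^{\,n-2}$. Since $-2s<-1$, the map is zero.

The fibers of $\pi_2|_{Z^0}$ are open in $\PP^{k-1}\times\PP^{n-k-1}$, hence connected, so $\sigma$ is constant on them. As $\pi_2$ has a local section through every point, $L$ descends to a line subbundle $L^0$ of $F$ over the open set $X^0=\pi_2(Z^0)$. This set contains a line $l\in Y^0$, and every hypersurface of $X$ meets $l$. Thus $X\setminus X^0$ has codimension at least 2. It follows that $L^0$, which has degree $s$ on $l$, is the restriction of $\OO_X(s)$, and that its inclusion into $F$ extends to $X$. This contradicts $H^0(F(-1))=0$.
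\end{proof}

\section{The twisted case, $\rk\EE=2$}\label{rank2}

Let $\XX$ be a twisted ind-Grassmannian and $\EE=\varprojlim E_m$ a rank 2 vector bundle on it. For $j<m$ let $\phi_{jm}:X_j\to X_m$ be the composition of the embeddings in (\ref{chain}), and let $d_{jm}$ be its degree. For fixed $j$ we have $d_{jm}\to\infty$ as $m\to\infty$.

\begin{corollary}\label{oneline}
For all large $m$ the bundle $E_m$ is trivial on some line of $X_m$.
\end{corollary}

\begin{proof}
We check the hypotheses of Proposition \ref{GM}. The integer $c_1(E_j)$ is divisible by every $d_{jm}$, so $c_1(E_j)=0$ for all $j$.

Fix a line $l\subset X_1$ and put $f=\phi_{1m}|_l$. For large $m$ the bundle $f^*(E_m(-1))\simeq E_1|_l(-d_{1m})$ has no nonzero sections. By semicontinuity, neither has $(gf)^*(E_m(-1))$ for general $g\in GL(V^{n_m})$. So every section of $E_m(-1)$ vanishes on the curves $gf(l)$ with $g$ general. These curves cover a dense subset of $X_m$, and therefore $H^0(E_m(-1))=0$.
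\end{proof}

\begin{lemma}\label{c2zero}
We have $c_2(E_j)=0$ for all $j$.
\end{lemma}

\begin{proof}
Fix a plane $P\subset X_j$ of either type. Take $m$ large and put $f=\phi_{jm}|_P$. Pulling back formula (\ref{c2}) for $E_m$, we get
\[
c_2(E_j|_P)=a\,c_2(f^*Q)+b\,c_2(f^*S^\vee),
\]
where $a$ and $b$ are the second Chern classes of $E_m$ on an $\alpha$-plane and a $\beta$-plane of $X_m$. These planes can be chosen to contain the line given by Corollary \ref{oneline}, so $a$ and $b$ are nonnegative integers by Lemma \ref{plane}. The bundles $f^*Q$ and $f^*S^\vee$ are globally generated with first Chern class $d_{jm}$. Lemma \ref{gap} now shows that $c_2(E_j|_P)$ is either $0$ or at least $d_{jm}-1$. Letting $m\to\infty$, we find $c_2(E_j|_P)=0$. As $P$ was arbitrary, $c_2(E_j)=0$ by (\ref{c2}).
\end{proof}

\begin{theorem}\label{main}
Every vector bundle of rank 2 on a twisted ind-Grassmannian is trivial.
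\end{theorem}

\begin{proof}
By Corollary \ref{oneline}, Lemma \ref{c2zero} and Proposition \ref{criterion}, the bundle $E_m$ is trivial for large $m$, hence for all $m$. The restriction maps $H^0(E_{m+1})\to H^0(E_m)$ are then isomorphisms. A basis of $H^0(E_1)$ therefore lifts to compatible trivializations of all the $E_m$, that is, to a trivialization of $\EE$.
\end{proof}

The proofs of Lemma \ref{c2zero} and Theorem \ref{main} apply in any rank once the conclusion of Corollary \ref{oneline} is known. That conclusion can fail in rank 3, and with it Conjecture \ref{conj}.

\begin{example}\label{example}
Put $V_1=\CC^4$, $V_{m+1}=V_m\otimes\Lambda^2V_m$ and $X_m=G(2;V_m)$, and define
\[
\phi_m:X_m\to X_{m+1},\qquad U\mapsto U\otimes\Lambda^2U.
\]
This morphism is injective and $GL(V_m)$-equivariant, hence an embedding. If $S_m$ denotes the tautological subbundle on $X_m$, then $\phi_m^*S_{m+1}\simeq S_m(-1)$. Taking determinants gives $\deg\phi_m=3$, so $\XX=\varinjlim X_m$ is twisted.

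Let $E_m$ be the rank 3 bundle of traceless endomorphisms of $S_m$. Twisting by a line bundle does not change endomorphisms, so $\phi_m^*E_{m+1}\simeq E_m$, and the $E_m$ define a bundle $\EE$ on $\XX$. On every line $l\subset X_m$ we have $S_m|_l\simeq\OO_l\oplus\OO_l(-1)$, and hence
\[
E_m|_l\simeq\OO_l(1)\oplus\OO_l\oplus\OO_l(-1).
\]
Thus $\EE\oplus\OO_\XX^{\,r-3}$ is a nontrivial bundle of rank $r$ for every $r\ge3$. Here $c_2(E_m|_{P_\alpha})=-1$, so the coefficient $a$ in the proof of Lemma \ref{c2zero} is negative.
\end{example}

The bundles $E_m$ of this example are homogeneous. The example therefore leaves open the question of Donin and Penkov \cite[\S5]{DP} whether every vector bundle on an ind-Grassmannian restricts to a homogeneous bundle on each $X_m$.

\end{document}
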